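\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Intersections via Huber's theorem]{Intersections of almost complex submanifolds via Huber's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of W.~Zhang: the preimage of a codimension $2$ almost complex submanifold, under a pseudoholomorphic map from a closed connected almost complex $4$-manifold, is either the whole manifold or a $J$-holomorphic curve. The preimage is the zero set of a section of a line bundle. Along each surface on which the vanishing order is constant, the leading derivative of this section defines a complete conformal metric whose curvature has integrable negative part. Huber's theorem then compactifies the surface. Neither Taubes' recognition theorem nor the regularity theory of currents is used.
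\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Pseudoholomorphic curves \cite{NW, Gr} usually arise as maps from Riemann surfaces. Curves in a complex surface also arise as zero sets, and the Weierstrass preparation theorem lets one parametrize a zero set. An almost complex manifold typically has no nonconstant holomorphic functions, so this step needs a different argument. W.~Zhang \cite{Z} showed that it can nevertheless be carried out in real dimension $4$. The aim of this paper is a direct proof of his theorem.

All manifolds are smooth and without boundary, and dimensions are real. An \emph{irreducible $J$-holomorphic $1$-subvariety} of $(X,J)$ is the image of a somewhere immersed $J$-holomorphic map from a compact connected Riemann surface. A \emph{$J$-holomorphic $1$-subvariety} is a finite, possibly empty, collection $\{(C_i,m_i)\}$ of irreducible ones with positive integer weights. We say that the set $\bigcup C_i$ \emph{supports} it.

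\begin{theorem}[{\cite[Theorem 1.2]{Z}}]\label{main}
Let $(M,J_M)$ be an almost complex manifold, and let $Z\subset M$ be an almost complex submanifold of codimension $2$ which is closed as a subset. Let $u$ be a pseudoholomorphic map from a compact connected almost complex $4$-manifold $(X,J)$ to $M$, with $u(X)\nsubseteq Z$. Then $u^{-1}(Z)$ supports a $J$-holomorphic $1$-subvariety of $X$.
\end{theorem}

No taming assumption is made. In \cite{Z} the submanifold $Z$ is compact and connected, which we will not need. We deduce Theorem \ref{main} from a statement about sections.

\begin{theorem}\label{section}
Let $(X,J)$ be a compact connected almost complex $4$-manifold. Let $L$ be a Hermitian line bundle on $X$ with a unitary connection $\nabla$, and let $\beta$ be a smooth $(0,1)$-form with values in $\Hom_{\mathbb C}(\bar L,L)$. If a smooth section $f\not\equiv 0$ of $L$ satisfies
\begin{equation}\label{CR}
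\nabla^{0,1}f=\beta\bar f,
\end{equation}
then $A=f^{-1}(0)$ supports a $J$-holomorphic $1$-subvariety.
\end{theorem}

The idea comes from plane curves. On the smooth part of a reduced holomorphic curve $\{f(z,w)=0\}$, the Poincar\'e residue $dz/f_w$ defines a flat metric, namely the induced metric divided by $|df|^2$. This metric puts the singular points at infinite distance.

The same construction works for \eqref{CR}. Apart from isolated points, the set where $f$ vanishes to order exactly $l$ is a smooth $J$-holomorphic surface of finite area. We divide its induced metric by $|\nabla^lf|^2$. The new metric is complete, because $\nabla^lf$ is Lipschitz and vanishes on the frontier of the surface. The negative part of its curvature is integrable, because $\nabla^lf$ turns out to be holomorphic along the surface. By Huber's theorem, each component is a compact Riemann surface with finitely many punctures, and the punctures can be filled in. Thus we never analyze $A$ near a singular point. The finiteness of the singular set and of the genus both come from one curvature inequality.

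Section \ref{finite} reduces Theorem \ref{main} to Theorem \ref{section} and bounds the vanishing order and the area. Section \ref{subvariety} completes the proof and identifies the homology class. Section \ref{app} gives two further applications of Theorem \ref{section}. Besides standard differential geometry, the proof uses the similarity principle, the local existence of $J$-holomorphic disks, Gromov's monotonicity and removable singularity theorems, and Huber's theorem. They are stated as Theorems \ref{carleman}, \ref{disks}, \ref{gromov} and \ref{huber}.

\subsection{Earlier work and scope}
The proof in \cite{Z} shows that $u^{-1}(Z)$ has finite $2$-dimensional Hausdorff measure and a positive cohomology assignment. It then invokes Taubes' recognition theorem \cite[Proposition 6.1]{T}, which carries the main difficulty. As explained in \cite{Z}, the last step of Taubes' argument can be replaced by the regularity theory of integral cycles \cite{Alm, Ch, RT}. The survey \cite{Zsur} and the work of Bonthrone and Zhang \cite{BZ} on anti-invariant forms also go through the recognition theorem. Caniato's recent study of weakly pseudoholomorphic maps \cite{Can} treats preimages of hyperplanes by means of \cite{RT}. We know of no earlier proof of Theorem \ref{main} that avoids these results. We can avoid them because our set has a smooth defining equation. We do not reprove them for general closed sets or currents.

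Several ingredients have precedents. The area bound by counting zeros on $J$-holomorphic disks follows \cite{T, Z}. Equations such as \eqref{CR} for defining functions appear in Elkhadhra's work \cite{Elk}. Zhe Zhang \cite{ZZ} uses the related inequality $|\nabla^{0,1}f|\le C|f|$, together with the Chern connection, to bound the genus of given closed curves. Bryant \cite{Bry} sketches a decomposition of the zero set of a pseudoholomorphic section into almost complex submanifolds by means of the vanishing order. The auxiliary surface in Proposition \ref{strata} is a smooth version of a hypersurface of maximal contact \cite{Kol}. Compactification by Huber's theorem, also after a conformal change of metric, is familiar from minimal surface theory \cite{Oss, FC}. To our knowledge, the metric of Proposition \ref{metric} has not been applied to the present problem before.

\section{Finite vanishing order and finite area}\label{finite}
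We first recall two local facts. The first is the Carleman similarity principle \cite[Theorem 2.2]{FHS}, \cite[\S 2.3]{MS}.

\begin{theorem}\label{carleman}
Let $F$ be a smooth $\mathbb C^N$-valued function on a connected Riemann surface, with $|\bar\partial F|\le C|F|$. Unless $F\equiv0$, its zeros are isolated and of finite order, and for $N=1$ each has positive index.
\end{theorem}

By passing to local frames, the same holds for sections of a complex vector bundle with a connection. The second fact is the Nijenhuis--Woolf existence theorem with parameters \cite{NW}; see also \cite[\S 5(d)]{T} and \cite[Proposition 4]{Kru}.

\begin{theorem}\label{disks}
Let $x$ be a point of an almost complex $4$-manifold $(X,J)$ and $\ell\subset T_xX$ a complex line. There are smooth coordinates $(z,w)\in\mathbb C^2$ centered at $x$ such that each disk $\{z=\mathrm{const}\}$ is a $J$-holomorphic submanifold, positively oriented by $w$, and $\{z=0\}$ is tangent to $\ell$ at $x$.
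\end{theorem}

\subsection{A defining section}
\begin{lemma}\label{defining}
In the setting of Theorem \ref{main}, there are $L$, $\nabla$, $\beta$ and $f$ as in Theorem \ref{section} with $f^{-1}(0)=u^{-1}(Z)$.
\end{lemma}
\begin{proof}
The normal bundle $\pi:N=TM|_Z/TZ\to Z$ is a complex line bundle. Identify its total space with a tubular neighborhood of $Z$. The tautological section $s$ trivializes $\pi^*N$ away from $Z$. Hence $(\pi^*N,s)$ extends to a line bundle $\mathcal L$ on $M$ with a section $s$ that vanishes exactly along $Z$, and does so transversely.

Choose a Hermitian metric and a unitary connection on $\mathcal L$. Along $Z$, the derivative $\nabla s$ is the projection $TM|_Z\to N$, which is complex linear. So $\nabla^{0,1}s$ vanishes on $Z$. In a local frame near a point of $Z$, the real and imaginary parts of $s$ belong to a coordinate system. Taylor's formula therefore gives
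\[
\nabla^{0,1}s=\alpha s+\beta\bar s
\]
locally, with smooth $(0,1)$-forms $\alpha$ and $\beta$. Away from $Z$ such an identity holds with $\beta=0$, and a partition of unity makes it global. Replacing $\nabla$ by the unitary connection $\nabla-\alpha+\bar\alpha$ removes $\alpha$. Now pull everything back by $u$, which preserves the types of forms. The section $f=u^*s$ is not identically zero, since $u(X)\nsubseteq Z$.
\end{proof}

\subsection{The derivatives of $f$}
From here to the end of Section \ref{subvariety}, we work in the setting of Theorem \ref{section}. Fix a Hermitian metric $g$ on $X$ and give $TX$ its Chern connection. This is the unitary connection whose torsion $\tau$ vanishes on every pair of vectors of opposite types; it exists on every almost Hermitian manifold \cite{Gau}. We write $\nabla$ for all induced connections. They preserve types. In $\nabla^kf(V_1,\dots,V_k)$, the first argument corresponds to the last differentiation. Put
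\[
F_k=(f,\nabla f,\dots,\nabla^kf),\qquad \nu(x)=\inf\{k: F_k(x)\neq0\}.
\]
The vanishing order $\nu$ is upper semicontinuous, and $A=\{\nu\ge1\}$. For $l\ge 1$, let $G_l$ be the component of $\nabla^lf$ in $(\Lambda^{1,0})^{\otimes l}\otimes L$. It is a smooth section on all of $X$.

\begin{lemma}\label{jets}
\begin{enumerate}
\item For every $k\geq 0$ there is a constant $C_k$ such that $|\nabla^{0,1}F_k|\le C_k|F_k|$.
\item If $\nu(x)=l$ with $1\le l<\infty$, then at $x$ the tensor $\nabla^lf$ is symmetric and equal to $G_l$, and $\nabla^{0,1}G_l=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the Ricci identity
\[
\nabla^2T(V,W)-\nabla^2T(W,V)=R(V,W)T-\nabla_{\tau(V,W)}T
\]
to a covariant derivative $T$ of $f$, and differentiate it. We find that exchanging two adjacent arguments changes $\nabla^{k+1}f$ by $O(|F_k|)$. If these two arguments have opposite types, the change is only $O(|F_{k-1}|)$, since $\tau$ and its covariant derivatives vanish on such a pair. Moreover, if $\bar V$ has type $(0,1)$, then \eqref{CR} gives
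\begin{equation}\label{last}
\nabla^{k+1}f(V_1,\dots,V_k,\bar V)=\nabla^k(\beta\bar f)(V_1,\dots,V_k,\bar V)=O(|F_k|).
\end{equation}
Any argument can be moved to the last place. Hence every component of $\nabla^{k+1}f$ with an argument of type $(0,1)$ is $O(|F_k|)$. This proves (1).

Now let $\nu(x)=l$, so that $F_{l-1}(x)=0$. The same estimates with $k=l-1$ show that $\nabla^lf$ is symmetric and equals $G_l$ at $x$. Let $V,W_1,\dots,W_l$ be vectors of type $(1,0)$ at $x$. Moving $\bar V$ past a $W_i$ in $\nabla^{l+1}f$ costs $O(|F_{l-1}(x)|)=0$. By \eqref{last} and the Leibniz rule,
\begin{align*}
(\nabla_{\bar V}G_l)(W_1,\dots,W_l)&=\nabla^{l+1}f(W_1,\dots,W_l,\bar V)\\
&=\beta(\bar V)\,\overline{\nabla^lf(\bar W_1,\dots,\bar W_l)}.
\end{align*}
This is zero, because $\nabla^lf=G_l$ at $x$ and $l\ge1$.
\end{proof}

\begin{lemma}\label{order}
The function $\nu$ is finite and bounded.
\end{lemma}
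\begin{proof}
Let $A_\infty$ be the closed set $\{\nu=\infty\}$. If a $J$-holomorphic disk meets $A_\infty$, then every $F_k$ vanishes identically on it, by Lemma \ref{jets}(1) and Theorem \ref{carleman}. So the disk lies in $A_\infty$.

Given $x\in A_\infty$, apply Theorem \ref{disks} to two different lines in $T_xX$. The central disk of the first family lies in $A_\infty$. Every disk of the second family close to the central one meets it, and so lies in $A_\infty$ as well. Hence $A_\infty$ is open. It is empty because $X$ is connected and $f\not\equiv0$. Finally, a finite upper semicontinuous function on a compact space is bounded above.
\end{proof}

\subsection{Counting zeros on disks}
\begin{prop}\label{area}
\begin{enumerate}
\item Every nonempty relatively open subset of $A$ is uncountable.
\item Every embedded $J$-holomorphic surface $\Sigma\subset A$ has finite area. Here $\Sigma$ need not be compact or connected.
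\end{enumerate}
\end{prop}
\begin{proof}
Let $x\in A$ and $m=\nu(x)$, and trivialize $L$ near $x$. By Lemma \ref{jets}(2), the leading Taylor term of $f$ at $x$ is a nonzero homogeneous complex polynomial $P$ of degree $m$ on $(T_xX,J)$. Choose a complex line $\ell$ on which $P\not\equiv0$, and take the coordinates of Theorem \ref{disks}.

On the disk $\{z=0\}$, the point $x$ is an isolated zero of $f$ of index $m$. So for each small $r>0$ there is $\delta>0$ such that, for $|z|<\delta$, the function $f(z,\cdot)$ has no zero on $\{|w|=r\}$ and has winding number $m$ there. By Theorem \ref{carleman}, it has at least one and at most $m$ zeros in $\{|w|<r\}$. The lower bound proves (1). The upper bound says that $z$ is at most $m$-to-one on $A$ near $x$.

Do this for two different lines $\ell$. On a small compact neighborhood $U$ of $x$ we obtain two submersions $z_1,z_2:U\to\mathbb C$ with transverse $J$-holomorphic fibers, each at most $m$-to-one on $A\cap U$. Distinct complex lines meet only at the origin, so on each complex tangent line at least one $dz_i$ is injective. By compactness, the absolute Jacobians of $z_1$ and $z_2$ on such lines have sum at least some $c>0$. The change of variables formula gives
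\[
c\Area(\Sigma\cap U)\le m\Area(z_1(U))+m\Area(z_2(U))<\infty .
\]
The compact set $A$ is covered by finitely many such neighborhoods.
\end{proof}

\section{The $J$-holomorphic zero subvariety}\label{subvariety}

\subsection{Points of a given vanishing order}
For $l\ge1$, put $A_l=\{\nu=l\}$, and let $\Sigma_l$ be the set of non-isolated points of $A_l$.

\begin{prop}\label{strata}
Near each point of $\Sigma_l$, the set $A_l$ is a smooth embedded $J$-holomorphic surface.
\end{prop}
\begin{proof}
Let $x\in\Sigma_l$ and $F=F_{l-1}$. Near $x$ we have $\nu\le l$, so $A_l=\{F=0\}$ there. Trivialize all bundles near $x$. By Lemma \ref{jets}(2), there is a local vector field $W$ of type $(1,0)$ with $\nabla^lf(W,\dots,W)\ne0$ at $x$. Put
\[
h=\nabla^{l-1}f(W,\dots,W).
\]
This complex function is a linear combination of the components of $F$ with smooth coefficients. By Lemma \ref{jets}(1), for real tangent vectors $v$,
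\begin{equation}\label{approx}
|dF(Jv)-i\,dF(v)|+|dh(Jv)-i\,dh(v)|\le C|F||v|.
\end{equation}

Let $E\subset TX$ be the field of complex lines spanned by the real and imaginary parts of $W$. At $x$, the differential $dh$ is complex linear and $dh(W)\neq0$. So $dh|_E$ is invertible near $x$. Thus $S=\{h=0\}$ is, near $x$, a smooth surface transverse to $E$, and it contains $A_l$. The isomorphism $TS\cong (TX/E)|_S$ defines a complex structure $j$ on $S$, which makes $S$ a Riemann surface.

For $v\in TS$ we have $Jv-jv\in E$ and $dh(v)=dh(jv)=0$. Hence
\[
dh(Jv-jv)=dh(Jv)-i\,dh(v).
\]
By \eqref{approx} and the invertibility of $dh|_E$,
\begin{equation}\label{jJ}
|Jv-jv|\le C'|F||v|.
\end{equation}
Together, \eqref{approx} and \eqref{jJ} give $|dF(jv)-i\,dF(v)|\le C''|F||v|$ on $S$. Since $x$ is not an isolated zero of $F|_S$, Theorem \ref{carleman} shows that $F$ vanishes on $S$ near $x$. So $A_l=S$ near $x$, and \eqref{jJ} shows that $TS$ is $J$-invariant there.
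\end{proof}

Thus $\Sigma_l$ is an embedded $J$-holomorphic surface which is closed in $A_l$. The set $A_l\setminus\Sigma_l$ is discrete, and hence countable.

\subsection{A complete metric}
The following proposition is the main step.

\begin{prop}\label{metric}
Let $\Sigma$ be a connected component of $\Sigma_l$, and put $G=G_l$. The conformal metric
\[
\hat g=|G|^{-2}g|_\Sigma
\]
is complete. Its Gauss curvature $\hat\kappa$ satisfies $\hat\kappa\,d\hat\mu\ge-C\,d\mu$ for some constant $C$, where $d\hat\mu$ and $d\mu$ are the area forms of $\hat g$ and $g|_\Sigma$.
\end{prop}
\begin{proof}
By Lemma \ref{jets}(2), $G$ has no zero on $\Sigma$. The set $\{\nu\ge l\}$ is closed in $X$, and $\Sigma$ is closed in $A_l$. So $\nu>l$ on $\overline\Sigma\setminus\Sigma$, and $G$ vanishes there. Hence $\Sigma\cap\{|G|\ge\epsilon\}$ is compact for every $\epsilon>0$. On the other hand,
\[
\bigl|d\log|G|\bigr|_{\hat g}=\bigl|d|G|\bigr|_{g}\le\max_X|\nabla G|.
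\]
So $\log|G|$ is a proper Lipschitz function on $(\Sigma,\hat g)$, and $\hat g$ is complete.

To estimate the curvature, take a local holomorphic coordinate $\zeta=\zeta_1+i\zeta_2$ on $\Sigma$. Regard $e=\partial/\partial\zeta$ as a section of $T^{1,0}X|_\Sigma$, so that $g|_\Sigma=2|e|^2|d\zeta|^2$. Since $[e,\bar e]=0$ and $\tau(e,\bar e)=0$, we have $\nabla_{\bar e}e=\nabla_e\bar e$. The two sides have opposite types. Therefore
\begin{equation}\label{ehol}
\nabla_{\bar e}e=0.
\end{equation}

The tensor $\nabla^{l-1}f$ vanishes along $\Sigma$, so $G(e,\cdot,\dots,\cdot)=0$. By symmetry, $G$ vanishes when $e$ is inserted in any one of its arguments. Let $K_X=\Lambda^{2,0}$. As $X$ has complex dimension $2$, contraction is a parallel isometry
\[
T^{1,0}X\otimes K_X\cong\Lambda^{1,0},
\]
and it takes $\mathbb Ce\otimes K_X$ onto the annihilator of $e$. Under this identification,
\[
G=e^{\otimes l}\otimes\sigma
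\]
for a nowhere zero local section $\sigma$ of $K_X^{l}\otimes L$ along $\Sigma$. Lemma \ref{jets}(2) gives $\nabla_{\bar e}G=0$, and so $\nabla_{\bar e}\sigma=0$ by \eqref{ehol}. Consequently $\xi=e^{\otimes(l-1)}\otimes\sigma$ satisfies
\[
\nabla_{\bar e}\xi=0,\qquad |\xi|=|G|/|e|,\qquad \hat g=2|\xi|^{-2}|d\zeta|^2 .
\]

Now $\xi$ takes values in $(T^{1,0}X)^{\otimes(l-1)}\otimes K_X^l\otimes L$. This bundle and its unitary connection are defined on the whole compact manifold $X$, so the curvature $R$ is bounded. From $\nabla_{\bar e}\xi=0$ and the Cauchy--Schwarz inequality,
\[
\partial_\zeta\partial_{\bar\zeta}\log|\xi|^2
=\frac{|\nabla_e\xi|^2|\xi|^2-|\langle\nabla_e\xi,\xi\rangle|^2}{|\xi|^4}
+\frac{\langle R(\bar e,e)\xi,\xi\rangle}{|\xi|^2}\ge-C|e|^2,
\]
where $C$ depends only on $R$. It follows that
\[
\hat\kappa\,d\hat\mu=2\,\partial_\zeta\partial_{\bar\zeta}\log|\xi|^2\,d\zeta_1d\zeta_2\ge-2C|e|^2\,d\zeta_1d\zeta_2=-C\,d\mu. \qedhere
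\]
\end{proof}

\subsection{Compactification}
We need two more classical results. The first is due to Huber \cite[Theorems 13 and 15]{Hub}; for this formulation see also \cite{Li}.

\begin{theorem}\label{huber}
Let $\Sigma$ be a connected Riemann surface with a complete conformal metric. If the negative part of the Gauss curvature is integrable, then $\Sigma$ is biholomorphic to a compact Riemann surface with finitely many points, possibly none, removed.
\end{theorem}

The second consists of Gromov's removable singularity theorem and a consequence of his monotonicity lemma \cite{Gr}, \cite[Chapters II and III]{Hum}. Neither requires a symplectic form.

\begin{theorem}\label{gromov}
Let $(X,J,g)$ be a compact almost Hermitian manifold.
\begin{enumerate}
\item A $J$-holomorphic map of finite area from a punctured disk to $X$ extends to a $J$-holomorphic map of the disk.
\item There is $\hbar>0$ such that every nonconstant $J$-holomorphic map from a compact connected Riemann surface to $X$ has area at least $\hbar$.
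\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{section} and \ref{main}]
Let $\Sigma$ be a component of some $\Sigma_l$. It has finite area by Proposition \ref{area}(2). So the metric of Proposition \ref{metric} satisfies the hypotheses of Theorem \ref{huber}, and $\Sigma$ is the complement of a finite set in a compact connected Riemann surface $\hat\Sigma$. By Theorem \ref{gromov}(1), the inclusion of $\Sigma$ extends to a $J$-holomorphic map $\hat\Sigma\to X$. Its image $\overline\Sigma\subset A$ is an irreducible $1$-subvariety.

By Theorem \ref{gromov}(2), each such $\Sigma$ has area at least $\hbar$. Each $\Sigma_l$ has finite area, and only finitely many $l$ occur by Lemma \ref{order}. Hence there are only finitely many components in all. Let $C_1,\dots,C_N$ be their closures.

The set $A\setminus\bigcup C_i$ is relatively open in $A$, and it is contained in the countable set $\bigcup_l(A_l\setminus\Sigma_l)$. By Proposition \ref{area}(1) it is empty. So $A=\bigcup C_i$, which proves Theorem \ref{section}. Theorem \ref{main} follows by Lemma \ref{defining}.
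\end{proof}

\subsection{The homology class}
The construction also supplies the weights. Put $m_i=l$ if $C_i$ is the closure of a component of $\Sigma_l$.

\begin{prop}\label{class}
The class $\sum m_i[C_i]\in H_2(X,\mathbb Z)$ is Poincar\'e dual to $c_1(L)$. In Theorem \ref{main}, it is the class of the preimage of $Z$ under any smooth map homotopic to $u$ and transverse to $Z$.
\end{prop}
\begin{proof}
The space $A$ is obtained from the disjoint union of the surfaces $\hat\Sigma$ by identifying finitely many points. Hence
\[
H^2(X,X\setminus A;\mathbb Z)\cong H_2(A,\mathbb Z)=\bigoplus_i\mathbb Z[C_i].
\]
The section $f$ lifts $c_1(L)$ to this group. The coefficient of $[C_i]$ is the index of $f$ on a small positively transverse disk through a general point of $C_i$. At such a point, the proof of Proposition \ref{metric} shows that the leading term of $f$ is the $m_i$-th power of a complex linear form with kernel $TC_i$. So the index is $m_i$.

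For the second claim, let $u'$ be such a map and take $(\mathcal L,s)$ from Lemma \ref{defining}. Then $u'^*s$ is a transverse section of $u'^*\mathcal L\cong L$ with zero set $u'^{-1}(Z)$.
\end{proof}

\section{Anti-invariant forms and pseudoholomorphic maps}\label{app}
Two other known results are special cases of Theorem \ref{section}. Let $(X,J)$ be a compact connected almost complex $4$-manifold. The first result is the theorem of Bonthrone and Zhang \cite{BZ}.

\begin{cor}
The zero set of a closed $J$-anti-invariant $2$-form $\alpha\not\equiv0$ on $X$ supports a $J$-holomorphic $1$-subvariety in the class dual to $c_1(K_X)$.
\end{cor}
\begin{proof}
Write $\alpha=\psi+\bar\psi$ with $\psi$ a section of $K_X$. The $(2,1)$-part of $d\alpha=0$ reads
\[
(d\psi)^{2,1}=-(d\bar\psi)^{2,1}.
\]
Identify $\Lambda^{2,1}$ with $\Lambda^{0,1}\otimes K_X$. The left side obeys the Leibniz rule, so it equals $\nabla^{0,1}\psi$ for a unitary connection on $K_X$. The right side is linear over smooth functions in $\bar\psi$. Thus $\psi$ solves an equation of the form \eqref{CR}, and Theorem \ref{section} and Proposition \ref{class} apply.
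\end{proof}

The second result is the first part of \cite[Theorem 1.4]{Z}.

\begin{cor}
Let $u$ be a somewhere immersed pseudoholomorphic map from $X$ to an almost complex $4$-manifold $M$. The set of critical points of $u$ supports a $J$-holomorphic $1$-subvariety.
\end{cor}
\begin{proof}
Use Chern connections on both manifolds. For $V$ and $W$ of type $(1,0)$, both torsion terms vanish in the symmetry identity for $\nabla du$, so $(\nabla_{\bar V}du)(W)=(\nabla_Wdu)(\bar V)$. The two sides have opposite types and therefore vanish. Hence the complex determinant of $du$, a section of $K_X\otimes u^*K_M^{-1}$, solves \eqref{CR} with $\beta=0$. It is not identically zero, and its zeros are the critical points of $u$.
\end{proof}

\end{document}
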